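# Schauder estimates for degenerate Lévy–Kolmogorov operators in the full range of exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove well-posedness and global Schauder estimates $C^\beta\to C^{\alpha+\beta}$, in anisotropic Hölder–Zygmund spaces, for Kolmogorov chains of any length with a nonlinear, unbounded Hölder drift and a variable Lévy-type noise. The result holds for all $\alpha\in(0,2]$ and all $\beta>0$. The noise has to dominate a nondegenerate noise of order $\alpha$. It needs no symmetry, density, moments or matching upper bound. The nondegeneracy condition is necessary for Ornstein–Uhlenbeck operators of order $\alpha$, and in general it cannot be replaced by a lower bound on the symbol.

## 1. Introduction and results

### 1.1 Previous results

Marino [M2], extending Lunardi's Gaussian theorem [Lu], proved elliptic and parabolic Schauder estimates for $L+Ax\cdot\nabla$ under the Kalman condition. There $\beta\in(0,1)$, and $L$ is translation invariant with a Lévy measure that dominates a truncated nondegenerate $\alpha$-stable measure. An extension to nonlinear drifts and variable noise is only sketched, in a closing remark.

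For nonlinear Hölder drifts, the best results known to me are the following, where $n$ is the length of the chain.

* **Diffusions.** Chaudru de Raynal, Honoré and Menozzi [CHM] treat $\alpha=2$, any $n$, and $\beta\in(0,1)$.
* **Kinetic equations.** Hao, Wu and Zhang [HWZ] treat $n=2$, $\alpha\in(1,2)$, $\beta\in(0,1)$, and symmetric kernels comparable to $|z|^{-d-\alpha}$.
* **Stable chains.** Marino [M1] treats symmetric stable noise, any $n$, $\beta\in(0,1)$ and $1<\alpha+\beta<2$. For $\alpha<1$ he also requires
$$\beta<\alpha,\qquad 1-\alpha<\frac{\alpha-\beta}{1+\alpha(n-1)}.$$
For $n\ge2$ these conditions force $\alpha>\sqrt3-1$.
* **The nondegenerate case $n=1$, $\alpha<1$.** For general stable noise, [CMP] requires $\alpha>1/2$. Li and Zhao [LZ] recently obtained all $\alpha\in(0,1)$, for $\beta\in(1-\alpha,1)$ and bounded drift. They indicate an extension to kernels lying between two stable measures.

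### 1.2 Setting

Fix $\alpha\in(0,2]$, $\beta>0$ and $0<\varepsilon<\min(\alpha,\beta,1)$. Put
$$s=\alpha+\beta,\qquad \sigma=s-\varepsilon/2 .$$
Write $\mathbb R^N=\mathbb R^{d_1}\times\dots\times\mathbb R^{d_n}$, $d=d_1$, $Bz=(z,0,\dots,0)$, and
$$w_i=1+\alpha(i-1),\qquad |x|_a=\max_i|x_i|^{1/w_i},\qquad \delta_\lambda x=(\lambda^{w_i}x_i)_i .$$
The function $|\cdot|_a$ is subadditive.

Let $\chi$ be smooth and even, equal to $1$ on $\{|\xi|_a\le1\}$ and supported in $\{|\xi|_a\le2\}$. Let $S_k$ be the Fourier multiplier with symbol $\chi(\delta_{2^{-k}}\xi)$, and put $\Delta_0=S_0$, $\Delta_k=S_k-S_{k-1}$. For $r>0$, let $C^r$ be the space of bounded continuous functions with
$$\|u\|_r=\sup_k2^{kr}\|\Delta_ku\|_\infty<\infty .$$
This is the space $C^r_{b,d}$ of [M2], with Hölder–Zygmund regularity $r/w_i$ in $x_i$ (see [HWZ, §2]). Let $X^r$ be the Banach space of Borel functions on $[0,T]\times\mathbb R^N$ with $\|u\|_{X^r}=\sup_t\|u(t)\|_r<\infty$.

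We study
$$\mathcal L_tv(x)=L_{t,x}v(x)+F(t,x)\cdot\nabla v(x),$$
where $L_{t,x}$ is the translation-invariant operator with Lévy triplet $(Q,b,\nu)(t,x)$:
$$L_{t,x}v(y)=\tfrac12\operatorname{tr}(Q\nabla_1^2v(y))+b\cdot\nabla_1v(y)+\int_{\mathbb R^d}\big[v(y+Bz)-v(y)-1_{|z|\le1}\,z\cdot\nabla_1v(y)\big]\nu(dz).$$
All coefficients are Borel. The following hypotheses are uniform in $(t,x)$.

**(B)** $|Q|+|b|+\int(1\wedge|z|^2)\,\nu(dz)\le\Lambda$, and $\sup_t|F(t,0)|<\infty$.

**(ND)** There are Borel $Q^0(t,x)$ and $\nu^0(t,x,\cdot)$ with $0\le Q^0\le Q$, $0\le\nu^0\le\nu$ and
$$\Lambda^{-1}I\le Q^0+r^{\alpha-2}\int_{|z|\le r}zz^{\mathsf T}\nu^0(dz)\le\Lambda I,\qquad 0<r\le1. \tag{1}$$

**(X)** Let $R\ge1$, and let $v:\mathbb R^d\to[-1,1]$ be smooth with Fourier support in $\{|\xi|\le R\}$, viewed as a function of $y_1$. Then $q(x)=(L_{t,x}-L_{t,0})v(0)$ satisfies
$$\|q\|_\varepsilon\le\Lambda R^\alpha,\qquad\|q\|_\beta\le\Lambda R^{s-\varepsilon}.$$

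**(F1)** Put $\gamma_1=(1-\alpha)^++\varepsilon$, and $\gamma_i=w_{i-1}+\varepsilon$ for $i\ge2$. For $|y|_a\le1$,
$$|F_i(t,x+y)-F_i(t,x)-A_i(t,x)y_{i-1}|\le\Lambda|y|_a^{\gamma_i}.$$
The linear term is absent for $i=1$. For $i\ge2$, $A_i(t,x)$ belongs to a fixed compact convex set $\mathcal K_i$ of surjective $d_i\times d_{i-1}$ matrices.

**(F2)** $\|\Delta_kF(t,\cdot)\|_\infty\le\Lambda2^{-k\beta}$ for $k\ge1$.

Condition (X) is void when the noise does not depend on $x$. Condition (F2) holds when $F$ is an affine map plus a $C^\beta$ map. Further examples are in §1.4.

For $u\in C^s$, we show in §2 that $\mathcal L_tu:=\lim_k\mathcal L_tS_ku$ exists in $\mathcal S'$. A *solution* of
$$\partial_tu+\mathcal L_tu+f=0,\qquad u(T)=g \tag{2}$$
is a function $u\in X^s$ such that $u(t)=g+\int_t^T(\mathcal L_\tau u(\tau)+f(\tau))\,d\tau$ in $\mathcal S'$ for every $t$. For Ornstein–Uhlenbeck operators this is the usual distributional notion.

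A constant is *structural* if it depends only on $\alpha,\beta,\varepsilon,\Lambda$, the $d_i$ and the $\mathcal K_i$.

### 1.3 Results

**Theorem 1.** Assume (B), (ND), (X), (F1) and (F2).

1. For all $T>0$, $g\in C^{\alpha+\beta}$ and $f\in X^\beta$, problem (2) has a unique solution. With a structural constant $C$,
$$\|u\|_{X^{\alpha+\beta}}\le C\big(\|g\|_{\alpha+\beta}+\|f\|_{X^\beta}+T\|f\|_\infty\big). \tag{3}$$
2. Suppose the coefficients do not depend on $t$. For all $\lambda>0$ and $f\in C^\beta$, the equation $\lambda u-\mathcal Lu=f$ has a unique solution in $C^{\alpha+\beta}$, and $\|u\|_{\alpha+\beta}\le C_\lambda\|f\|_\beta$.

**Theorem 2.** Let $\alpha\in(0,2)$.

1. Let $\mathcal L=L+Ax\cdot\nabla$ have constant coefficients, with $Q=0$ and $\int_{|z|\le r}|z|^2\nu(dz)\le\Lambda r^{2-\alpha}$ for $r\le1$. If (3) holds for all solutions, for one $\beta>0$ and one $T>0$, then (ND) holds with some constant.
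2. There is a symmetric Lévy operator $L$ on $\mathbb R$ whose symbol satisfies $\Phi(\xi)\ge c|\xi|^\alpha$ for $|\xi|\ge2$, but for which $\|u\|_{\alpha+\beta}\le C\|u-Lu\|_\beta$ fails on $C_c^\infty$ for every $\beta>0$ and every $C$.

**Corollary 3.** Let $Z$ be a Lévy process whose triplet satisfies (ND) for some $\alpha\in(0,2]$. Let $F$ satisfy (F1) and $\sup_t|F(t,0)|<\infty$. Then uniqueness in law holds for $dX_t=F(t,X_t)\,dt+B\,dZ_t$.

Theorem 1 improves on the results of §1.1 in three ways.

* It allows nonlinear drifts for every $(\alpha,\beta,n)$, under a one-sided condition on the size of the noise. In particular it covers the whole supercritical range $\alpha<1$ for degenerate chains.
* Already for the operators of [M2], it gives all $\beta>0$ under a weaker nondegeneracy condition. For example, $\nu=\sum_{k\ge0}2^{k\alpha}\delta_{2^{-k}}$ on $\mathbb R$, with $\alpha<2$, satisfies (ND) but dominates no truncated stable measure.
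* For $i\ge2$, the component $F_i$ needs regularity $\max(\beta,w_{i-1}+\varepsilon)$ with $\varepsilon$ arbitrarily small, in place of $w_{i-1}+\beta$ in [CHM, M1]. The value $w_{i-1}$ is the threshold of the Peano-type counterexamples in [CM, MM].

We do not treat the endpoint $\varepsilon=0$, or the estimates of [HWZ] with extra regularity in the degenerate variable.

**Method.** The proofs in [CMP, HWZ, M1] freeze the coefficients along a deterministic flow, as in [KP1]. The errors then involve moments of a heavy-tailed kernel, which restricts the exponents.

We linearise the drift along a *random path that depends on the scale* $\rho$. This path carries all the noise except a nondegenerate part with jumps of size at most $\rho$. Seen from the path, the kernel is a Schwartz function at scale $\rho$.

The other ingredients have precedents. Littlewood–Paley blocks are combined with Duhamel's formula in [HWZ]. Jumps are split at the natural scale in [SSW, M2]. The idea that added independent noise preserves Schauder estimates is from [KP2, MMP]. The convexity condition and the compactness argument in Lemma 7 follow [DM].

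### 1.4 Examples

*The setting of [M2].* Under the Kalman condition, suitable coordinates put $B$ in the form above and make $A$ block upper Hessenberg with surjective subdiagonal blocks [LP]. Then $F=Ax$ satisfies (F1) and (F2). A truncated nondegenerate stable measure satisfies (1). So, after time reversal, Theorem 1 contains the elliptic and parabolic Schauder estimates of [M2].

*Nonlinear drifts.* Condition (F1) holds for small $\varepsilon$ under the following conditions, in which the Hölder bounds concern only increments of size at most $1$.

* $F_1$ is Hölder in each $x_l$, with exponent greater than $(1-\alpha)^+/w_l$.
* For $i\ge2$, $F_i$ depends only on $t,x_{i-1},\dots,x_n$, and is Hölder in $x_l$, $l\ge i$, with exponent greater than $w_{i-1}/w_l$.
* For $i\ge2$, $\nabla_{i-1}F_i$ takes values in $\mathcal K_i$ and is Hölder in $x_{i-1}$.

*Variable noise.* Condition (X) follows from $\|q\|_\beta\le CR^\alpha$. By Bernstein's inequality, this holds in the cases below. Any $x$-independent Lévy operator may be added to each of them.

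* $\alpha=2$, and $L_{t,x}=\frac12\operatorname{tr}(Q(t,x)\nabla_1^2)$ with $Q\in X^\beta$.
* $\alpha<2$ and $\nu=\kappa(t,x,z)\mu(dz)$, where $\sup_{t,z}\|\kappa(t,\cdot,z)\|_\beta<\infty$ and $\mu$ is a Lévy measure with $\int_{|z|\le r}|z|^2d\mu\le Cr^{2-\alpha}$ for $r\le1$. We use no compensator if $\alpha<1$, take $b=0$ if $\alpha\ge1$, and assume symmetry if $\alpha=1$. On $|z|\le1$, the increment of $v$ in the integral is $O(R|z|\wedge1)$ for $\alpha<1$, $O(R^2|z|^2\wedge1)$ for $\alpha=1$ after symmetrisation, and $O(R^2|z|^2\wedge R|z|)$ for $\alpha>1$. Each bound has $\mu$-integral $O(R^\alpha)$.
* $1<\alpha<2$, $\beta<1$, and the noise is $\Sigma(t,x)\,dZ$, with $\Sigma\in X^\beta$ and $Z$ any centred $\alpha$-stable process, for example a cylindrical one. The derivative of the integrand with respect to $\Sigma$ is $O(R^2|z|^2\wedge R|z|)$.

## 2. The operator on $C^s$

In §§2–4, $C$ and $c$ are structural. The *spectrum* of a function is the support of its Fourier transform. We use the standard inequalities
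$$\|u-S_ku\|_\infty\le C2^{-kr}\|u\|_r,\qquad\|\nabla_i\Delta_ku\|_\infty\le C2^{kw_i}\|\Delta_ku\|_\infty,$$
and $\|u\|_r\le\eta\|u\|_s+C_\eta\|u\|_\infty$ for $r<s$ and $\eta>0$. Where $t$ is fixed, we omit it.

Condition (F1) gives $|F(x+y)-F(x)|\le C(1+|y|)$. Hence, for all $y$,
$$|F_i(x+y)-F_i(x)-A_i(x)y_{i-1}|\le C|y|_a^{\gamma_i}(1+|y|). \tag{4}$$
The kernel $K_k$ of $S_k$ is even and has integral $1$. Integrating (4) against it gives $\|F_i-S_kF_i\|_\infty\le C2^{-k\gamma_i}$. Together with (F2), this yields
$$\|F_i-S_kF_i\|_\infty\le C2^{-k\max(\beta,\gamma_i)}. \tag{5}$$
Since $\gamma_i\ge w_i-\alpha+\varepsilon$, we also have
$$\gamma_i+\sigma-w_i\ge\beta+\varepsilon/2. \tag{6}$$

**Lemma 4.** Let $u\in C^s$, and let $G$ be $F$ minus an affine map. The series $G\cdot\nabla u:=\sum_kG\cdot\nabla\Delta_ku$ converges in $\mathcal S'$. If $\psi\in\mathcal S$ has spectrum in $\{|\xi|_a\le2^J\}$, $J\ge0$, then
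$$\sum_{k\ge J+3}|\langle G\cdot\nabla\Delta_ku,\psi\rangle|\le C2^{-J\beta}\|u\|_\sigma\|\psi\|_{L^1}. \tag{7}$$

*Proof.* The operators $S_k$ fix affine maps. So, for $k\ge3$,
$$G\cdot\nabla\Delta_ku=(F-S_{k-3}F)\cdot\nabla\Delta_ku+S_{k-3}G\cdot\nabla\Delta_ku .$$
By (5) and (6), the first term is bounded by $C2^{-k\beta}\|u\|_\sigma$. The second has spectrum in $\{|\xi|_a\ge2^{k-2}\}$, which proves (7).

The second term is also $O(2^{kw_n}(1+|x|)\|u\|_\infty)$. In view of its spectrum, its pairing with any Schwartz function decays faster than every power of $2^{-k}$. This proves convergence. ∎

The proof also shows that, for every $\psi\in\mathcal S$,
$$|\langle F\cdot\nabla\Delta_ku,\psi\rangle|\le C_\psi(1+|F(0)|)\,2^{-k\beta}\|u\|_\sigma. \tag{8}$$

**Lemma 5.** For $p\in\mathbb R^N$ and $u\in C^s$, put $D^p_tu(x)=\sum_k(L_{t,x}-L_{t,p})\Delta_ku(x)$. Then
$$\|D^p_tu\|_\infty\le C\|u\|_\sigma,\qquad\|D^p_tu\|_\beta\le C\|u\|_s .$$
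If $\psi\in\mathcal S$ has spectrum in $\{|\xi|_a\ge2^j\}$, $j\ge3$, then
$$|\langle D_t^pu,\psi\rangle|\le C2^{-j\beta}\int\Big(\|u\|_\sigma+(|x-p|_a\wedge1)^\varepsilon\|u\|_s\Big)|\psi(x)|\,dx. \tag{9}$$

*Proof.* Put $q_k(x,y)=(L_{t,x}-L_{t,p})\Delta_ku(y)$. Apply (X) to $z\mapsto\Delta_ku(y+Bz)$, with $R=2^{k+1}$. This gives
$$|q_k(x,y)|\le C(|x-p|_a\wedge1)^\varepsilon2^{k\alpha}\|\Delta_ku\|_\infty,\qquad\|q_k(\cdot,y)\|_\beta\le C2^{-k\varepsilon/2}\|u\|_\sigma .$$
The first inequality proves the supremum bound, because $\sigma>\alpha$. It also bounds the terms $k>j-3$ as required in (9).

For $k\le j-3$, let $\tilde q_k$ be obtained by applying $S_{j-3}$ to $q_k$ in the variable $x$. It has spectrum in $\{|\xi|_a\le2^{j-2}\}$ in each variable. So $x\mapsto\tilde q_k(x,x)$ has spectrum in $\{|\xi|_a\le2^{j-1}\}$ and is orthogonal to $\psi$. Moreover,
$$|q_k-\tilde q_k|\le C2^{-j\beta}2^{-k\varepsilon/2}\|u\|_\sigma .$$
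Summing over $k$ proves (9). Taking for $\psi$ the translates of the kernel of $\Delta_{j+1}$ gives the $C^\beta$ bound. ∎

By (B), $L_{t,p}^*$ maps $\mathcal S$ into $L^1$, so $L_{t,p}u\in\mathcal S'$ for bounded $u$. Thus $\mathcal L_tu$ is well defined for $u\in C^s$, and for every $p$,
$$\mathcal L_tu=L_{t,p}u+D^p_tu+F\cdot\nabla u. \tag{10}$$

**Lemma 6.** For $u\in C^s$, the commutator $e_k=S_k\mathcal L_tu-\mathcal L_tS_ku$ satisfies $\|e_k\|_\infty\le\eta_k\|u\|_s$, with a structural sequence $\eta_k\to0$. Every solution of (2) with $f\in X^\beta$ satisfies
$$\|u(t)\|_\infty\le\|g\|_\infty+\int_t^T\|f(\tau)\|_\infty\,d\tau. \tag{11}$$

*Proof.* Use (10) with $p=0$. The operator $L_{t,0}$ commutes with $S_k$. By Lemma 5,
$$\|S_kD^0u-D^0S_ku\|_\infty\le C(2^{-k\beta}+2^{-k\varepsilon/2})\|u\|_s .$$

The drift commutator at $x$ is $\langle G\cdot\nabla u,K_k(x-\cdot)\rangle$, with $G=F-F(x)$. By (7), we may replace $u$ by $S_{k+3}u$ at a cost $C2^{-k\beta}\|u\|_\sigma$. Put $\gamma_1'=\gamma_1$, and $\gamma_i'=w_i-\alpha$ for $i\ge2$. Then $|G_i(x+y)|\le C|y|_a^{\gamma_i'}(1+|y|)$. So what remains is at most
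$$C\sum_i2^{-k\gamma'_i}(k+1)\big(1+2^{k(w_i-s)}\big)\|u\|_s .$$
The coefficient tends to $0$, because $\gamma_i'>0$ and $\gamma_i'+s-w_i\ge\beta$.

Now let $u$ be a solution and put $v=S_ku$. The function $S_k(\mathcal L_tu+f)$ is locally Lipschitz in $x$, uniformly in $t$. Hence, outside a single null set of times and for all $x$,
$$-\partial_tv=\mathcal L_tv+S_kf+e_k. \tag{12}$$

Let $V(x)=\log(1+|x|^2)$, $m(t)=\sup_xv$, and $m_\eta(t)=\max_x(v-\eta V)$ for $\eta>0$. The maximisers $x_t$ stay in a compact set. So $m_\eta$ is Lipschitz, and $m_\eta'(t)=\partial_tv(t,x_t)$ almost everywhere.

Let $\mathcal L'_t$ be $\mathcal L_t$ without the jumps $|z|>1$. Then $\mathcal L_t'v(x_t)\le\eta\mathcal L'_tV(x_t)\le C'\eta$, where $C'$ also depends on $\sup_t|F(t,0)|$. The jumps $|z|>1$ contribute at most $\Lambda(m-m_\eta)$. Therefore
$$-m_\eta'\le C'\eta+\Lambda(m-m_\eta)+\|S_kf+e_k\|_\infty .$$
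Integrate in time, let $\eta\downarrow0$, and then let $k\to\infty$. The same argument for $-u$ gives (11). ∎

## 3. The a priori estimate

### 3.1 Test functions

Let $\rho=2^{-j}\le1$ and $t_0<t_1\le t_0+\rho^\alpha$. On $[t_0,t_1]$, consider:

* a Borel family $(Q^0_t,\nu_t^0)$ satisfying (1);
* a Borel matrix $\mathbf A_t$ whose only nonzero blocks are the $(i,i-1)$ blocks, which lie in $\mathcal K_i$.

Let $M_t$ be the Lévy operator with triplet
$$(\rho^{2-\alpha}Q^0_t,\ 0,\ 1_{|z|\le\rho}\,\nu^0_t). \tag{13}$$

**Lemma 7.** There is a structural $\ell_0$ such that the following holds for every integer $\ell\ge\ell_0$. The equation
$$\partial_t\psi_t=(M_t+\mathbf A_ty\cdot\nabla)^*\psi_t,\qquad\psi_{t_0}=\text{the kernel of }\Delta_{j+\ell},$$
has a solution in $\mathcal S$ such that:

* (a) the spectrum of $\psi_t$ lies in $\{2^{j+1}\le|\xi|_a\le2^{j+\ell'}\}$;
* (b) $\int(1+|y|_a/\rho)^{2w_n}|\psi_t(y)|\,dy\le C_\ell$;
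* (c) if $t_1=t_0+\rho^\alpha$, then $\|\psi_{t_1}\|_{L^1}\le C2^{-\ell(s+1)}$.

Here the integer $\ell'$ and $C_\ell$ depend only on $\ell$ and structural constants, and $C$ does not depend on $\ell$. The functions $\psi_t$ and $\partial_t\psi_t$ stay in a bounded subset of $\mathcal S$ that is independent of $\mathbf A$. Also, $\psi_t$ depends measurably on $(\mathbf A_\tau)_{\tau\le t}$.

*Proof.* Substitute $t=t_0+\rho^\alpha\bar t$ and $y=\delta_\rho\bar y$. The blocks of $\mathbf A$ are unchanged, because $w_i-w_{i-1}=\alpha$. The triplet (13) becomes $(Q^0,0,\bar\nu)$, where $\bar\nu$ is $\rho^\alpha$ times the image of $1_{|z|\le\rho}\nu^0$ under $z\mapsto z/\rho$. This pair again satisfies (1). So we may assume $j=0$ and $t_0=0$.

The symbol of $-M_t$ is
$$\Phi_t(\eta)=\tfrac12\eta\cdot Q^0_t\eta+\int_{|z|\le1}(1-e^{i\eta\cdot z}+i\eta\cdot z)\,\nu_t^0(dz).$$
It is smooth, and each of its derivatives is $O((1+|\eta|)^2)$. For $|\eta|\ge1$, use $1-\cos\theta\ge\theta^2/3$ on $[-1,1]$, and (1) with $r=1/|\eta|$. This gives
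$$\operatorname{Re}\Phi_t(\eta)\ge|\eta|^\alpha/(3\Lambda),\qquad|\eta|\ge1. \tag{14}$$

Let $p(\tau)$ solve $p'=-\mathbf A_\tau^{\mathsf T}p$ with $p(t)=\xi$. It is linear in $\xi$, and $c|\xi|\le|p(\tau)|\le C|\xi|$. Let $\vartheta_\ell$ be the symbol of $\Delta_\ell$. With the convention $\hat\psi(\xi)=\int e^{i\xi\cdot y}\psi(y)\,dy$, the solution is
$$\hat\psi_t(\xi)=\vartheta_\ell(p(0))\exp\Big(-\int_0^t\Phi_\tau(p_1(\tau))\,d\tau\Big).$$
It is supported in $\{c2^\ell\le|\xi|\le C2^{\ell w_n}\}$, which gives (a) for large $\ell$. The derivatives of $\vartheta_\ell$ are bounded uniformly in $\ell$. Hence, for every multi-index $\mu$,
$$|\partial^\mu\hat\psi_t(\xi)|\le C_\mu(1+|\xi|)^{2|\mu|}\exp\Big(-\int_0^t\operatorname{Re}\Phi_\tau(p_1(\tau))\,d\tau\Big). \tag{15}$$
This gives (b) and the bounds in $\mathcal S$.

For (c), take $t=1$. We claim that
$$\int_0^1|p_1(\tau)|^\alpha\,d\tau\ge c|\xi|^\alpha. \tag{16}$$
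Otherwise there are matrices $\mathbf A^k$ and unit vectors $\xi^k$ for which the integral tends to $0$. Along a subsequence, $\mathbf A^k\to\mathbf A$ weakly-$*$ in $L^\infty$ and $p^k\to p$ uniformly. The blocks $A_i$ of the limit lie in $\mathcal K_i$ almost everywhere, because $\mathcal K_i$ is closed and convex.

In the limit, $|p(1)|=1$, $p_1\equiv0$, and $p_{i-1}'=-A_i^{\mathsf T}p_i$ for $i\ge2$. Each $A_i^{\mathsf T}$ is injective, so $p_2,\dots,p_n$ vanish in turn. This contradiction proves (16).

By (14)–(16),
$$|\partial^\mu\hat\psi_1(\xi)|\le C_\mu(1+|\xi|)^{2|\mu|}e^{-c|\xi|^\alpha}1_{|\xi|\ge c2^\ell}.$$
Since $\|\psi_1\|_{L^1}\le C\sum_{|\mu|\le N+1}\|\partial^\mu\hat\psi_1\|_{L^1}$, (c) follows. ∎

### 3.2 Freezing along a random path

**Proposition 8.** Every solution of (2) with $f\in X^\beta$ satisfies
$$\|u\|_{X^s}\le C\big(\|g\|_s+\|f\|_{X^\beta}+\|u\|_\infty\big),$$
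where $C$ is structural. In particular, $C$ does not depend on $T$.

*Proof.* Fix $t_0<T$, $x_0\in\mathbb R^N$, $\ell\ge\ell_0$ and $j\ge3$. Put $\rho=2^{-j}$ and $t_1=\min(t_0+\rho^\alpha,T)$. We estimate $\Delta_{j+\ell}u(t_0,x_0)$.

**Step 1: the path.** The field $S_jF$ is Lipschitz in $x$. Let $\varphi$ solve $\dot\varphi_t=S_jF(t,\varphi_t)$ with $\varphi_{t_0}=x_0$. Define $M_t$ by (13), using $(Q^0,\nu^0)(t,\varphi_t)$.

By (ND), $\widetilde L_t=L_{t,\varphi_t}-M_t$ is again a Lévy operator, and its triplet obeys (B). Let $Z$ be an $\mathbb R^d$-valued process with independent increments that has this time-dependent triplet, with $Z_{t_0}=0$. Define $\theta$ pathwise by
$$\theta_t=x_0+\int_{t_0}^tS_jF(\tau,\theta_\tau)\,d\tau+BZ_t .$$

We have $|S_jF(x)-S_jF(x')|\le C(1+|x-x'|)$, uniformly in $j$. Gronwall's lemma therefore gives
$$|\theta_t-\varphi_t|\le C\Big(\rho^\alpha+\sup_{[t_0,t_1]}|Z|\Big).$$
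The probability that $Z$ has a jump larger than $1$ on $[t_0,t_1]$ is at most $\Lambda\rho^\alpha$. With those jumps removed, $\mathbb E\sup|Z|^2\le C\rho^\alpha$ by Doob's inequality. Hence
$$\rho^\varepsilon+\sup_{t\in[t_0,t_1]}\mathbb E\big(|\theta_t-\varphi_t|_a\wedge1\big)^\varepsilon\le\omega(\rho), \tag{17}$$
for a structural function $\omega$ with $\omega(0+)=0$.

**Step 2: duality.** Let $\mathbf A_t$ be the random matrix with blocks $A_i(t,\theta_t)$. Apply Lemma 7 pathwise to obtain an adapted process $\psi_t$. Put
$$\Psi_t=\psi_t(\cdot-\theta_t),\qquad G_t(x)=F(t,x)-S_jF(t,\theta_t)-\mathbf A_t(x-\theta_t).$$
We claim that
$$\Delta_{j+\ell}u(t_0,x_0)=\mathbb E\langle u(t_1),\Psi_{t_1}\rangle+\mathbb E\int_{t_0}^{t_1}\big\langle f+D_t^{\varphi_t}u+G_t\cdot\nabla u,\ \Psi_t\big\rangle\,dt. \tag{18}$$

Let $v=S_{j+\ell'}u$. This function and all its spatial derivatives are bounded, and they are Lipschitz in $t$ locally uniformly in $x$. So Itô's formula applies to $v$, by mollification in time. For fixed $y$, the drift of $v(t,\theta_t+y)$ is
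$$H_t(y)=\big(\partial_t+\widetilde L_t+S_jF(t,\theta_t)\cdot\nabla\big)v(t,\theta_t+y).$$
We have $|F(t,\theta_t+y)-S_jF(t,\theta_t)|\le C(1+|y|)$. Together with (12), this shows that $|H_t(y)|$ is at most a deterministic constant times $1+|y|$. Thus $v(t,\theta_t+y)-\int_{t_0}^tH_\tau(y)\,d\tau$ is a bounded local martingale, hence a martingale. No moment of $Z$ is used here.

The process $\psi_t(y)$ is adapted and Lipschitz in $t$. Apply the product rule, take expectations, and integrate in $y$. The bounds in $\mathcal S$ from Lemma 7 justify Fubini's theorem. Since $\widetilde L_t+M_t=L_{t,\varphi_t}$, we get
$$\mathbb E\langle v(t),\Psi_t\rangle\Big|_{t_0}^{t_1}=\mathbb E\int_{t_0}^{t_1}\big\langle\partial_tv+L_{t,\varphi_t}v+(F-G_t)\cdot\nabla v,\ \Psi_t\big\rangle\,dt .$$

Here $\partial_tv=-S_{j+\ell'}(\mathcal L_tu+f)$. The field $F-G_t$ is affine, so multiplication by it does not enlarge spectra. By Lemma 7(a), we may therefore drop $S_{j+\ell'}$ from every pairing. Now (10), with $p=\varphi_t$, gives (18).

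**Step 3: the terminal, source and noise terms.** By Lemma 7(a), for $h\in C^r$,
$$|\langle h,\Psi_t\rangle|=|\langle h-S_jh,\Psi_t\rangle|\le C\rho^r\|h\|_r\|\psi_t\|_{L^1}.$$
If $t_1=t_0+\rho^\alpha$, we use Lemma 7(c). Otherwise $u(t_1)=g$, and we use Lemma 7(b). In both cases,
$$|\langle u(t_1),\Psi_{t_1}\rangle|\le\rho^s\big(C2^{-\ell(s+1)}\|u\|_{X^s}+C_\ell\|g\|_s\big). \tag{19}$$
The same inequality for $h=f(t)$, together with (9), (17) and Lemma 7(b), gives
$$\mathbb E\big|\langle f+D_t^{\varphi_t}u,\Psi_t\rangle\big|\le C_\ell\rho^\beta\big(\|f\|_{X^\beta}+\|u\|_{X^\sigma}+\omega(\rho)\|u\|_{X^s}\big). \tag{20}$$

**Step 4: the drift term.** We show that, pathwise,
$$|\langle G_t\cdot\nabla u,\Psi_t\rangle|\le C_\ell\rho^\beta\|u(t)\|_\sigma. \tag{21}$$
Split the blocks $\Delta_ku$ into three ranges.

*High blocks, $k\ge j+\ell'+3$.* These are covered by (7).

*Middle blocks, $j\le k\le j+\ell'+2$.* By (4) and (5),
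$$|G_{t,i}(\theta_t+y)|\le C\rho^{\gamma_i}(1+|y|_a/\rho)^{2w_n}.$$
By Lemma 7(b) and (6), these blocks contribute at most
$$C_\ell\sum_i\rho^{\gamma_i+\sigma-w_i}\|u(t)\|_\sigma\le C_\ell\rho^\beta\|u(t)\|_\sigma .$$

*Low blocks, $k<j$.* The function $\Psi_t\nabla\Delta_ku$ has spectrum in $\{|\xi|_a\ge2^j\}$. So we may replace $G_t$ by $G_t-S_{j-2}G_t=F-S_{j-2}F$. By (5), the $i$-th component contributes at most
$$C_\ell\,\rho^{\max(\beta,\gamma_i)}\sum_{k<j}2^{k(w_i-\sigma)}\,\|u(t)\|_\sigma .$$
If $w_i<\sigma$, the sum is bounded and we get $C_\ell\rho^\beta\|u(t)\|_\sigma$. If $w_i\ge\sigma$, then (6) bounds the expression by $C_\ell\,j\rho^{\beta+\varepsilon/2}\|u(t)\|_\sigma$, and $j\rho^{\varepsilon/2}$ is bounded. This proves (21).

**Step 5: absorption.** Insert (19)–(21) into (18), and use $t_1-t_0\le\rho^\alpha$. We obtain
$$2^{(j+\ell)s}|\Delta_{j+\ell}u(t_0,x_0)|\le\big(C2^{-\ell}+C_\ell\,\omega(2^{-j})\big)\|u\|_{X^s}+C_\ell\big(\|g\|_s+\|f\|_{X^\beta}+\|u\|_{X^\sigma}\big).$$
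Choose $\ell$ so that $C2^{-\ell}\le1/4$. Then choose $j_0\ge3$ so that $C_\ell\,\omega(2^{-j})\le1/4$ for $j\ge j_0$. The finitely many blocks below $j_0+\ell$ are bounded by $C\|u\|_\infty$. Taking suprema,
$$\|u\|_{X^s}\le\tfrac12\|u\|_{X^s}+C\big(\|g\|_s+\|f\|_{X^\beta}+\|u\|_{X^\sigma}\big).$$
The left side is finite by the definition of a solution. Since $\sigma<s$, interpolation completes the proof. ∎

## 4. Proofs of Theorem 1 and Corollary 3

Lemma 6 and Proposition 8 give uniqueness for (2) and the estimate (3). We now prove existence.

**Additive noise with bounded jumps.** Let $L^\flat_t$ be $L_{t,0}$ without the jumps $|z|>1$. It satisfies (B) and (ND). We first solve (2) for $\mathcal L^\flat_t=L_t^\flat+F\cdot\nabla$.

Mollify $F$, $f$ and $g$ in $x$ at scale $\eta\le1$, with a smooth compactly supported probability density. The norms of $f$ and $g$ do not increase. Conditions (F1) and (F2) are preserved, because the $\mathcal K_i$ are convex. All derivatives of $F^\eta$ of positive order are bounded.

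Let $Z^\flat$ be a process with independent increments and generator $L^\flat_t$. The equation $dX=F^\eta(t,X)\,dt+B\,dZ^\flat$ has a smooth flow $X^{t,x}$, with finite moments and deterministically bounded $x$-derivatives. So
$$u^\eta(t,x)=\mathbb E\Big[g^\eta(X^{t,x}_T)+\int_t^Tf^\eta(\tau,X_\tau^{t,x})\,d\tau\Big]$$
is bounded together with all its spatial derivatives. By the Markov property and Itô's formula, it solves the backward Kolmogorov equation, which is the mollified problem.

By (3), the $u^\eta$ are bounded in $X^s$. By (12), each $S_ku^\eta$ is locally Lipschitz in $(t,x)$, uniformly in $\eta$. Hence a subsequence converges locally uniformly to some $u\in X^s$.

Since $F^\eta\to F$ uniformly, each term $\langle F^\eta\cdot\nabla\Delta_ku^\eta,\psi\rangle$ converges. By (8), we can sum over $k$ and integrate in time by dominated convergence. So $u$ is a solution.

**General noise.** For $\vartheta\in[0,1]$, the operators $(1-\vartheta)\mathcal L^\flat+\vartheta\mathcal L$ satisfy the hypotheses with the same constants. By Lemma 5,
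$$P=\mathcal L-\mathcal L^\flat=(L_{t,0}-L^\flat_t)+D^0_t$$
is bounded from $X^s$ to $X^\beta$.

Suppose the problem is solvable for all data at $\vartheta_0$. Map $u\in X^s$ to the solution at $\vartheta_0$ with terminal value $g$ and source $f+(\vartheta-\vartheta_0)Pu$. By (3), this map is a contraction when $|\vartheta-\vartheta_0|$ is below a positive constant independent of $\vartheta_0$. Finitely many steps lead from $\vartheta=0$ to $\vartheta=1$. This proves part 1.

**The elliptic equation.** Let $v_T$ solve (2) with $g=0$ and source $e^{-\lambda t}f$, and put $u_T=e^{\lambda t}v_T$. Then $u_T$ solves (2) with source $f-\lambda u_T$. By (11),
$$\|u_T\|_\infty\le\|f\|_\infty/\lambda,\qquad\|u_{T'}(0)-u_T(0)\|_\infty\le e^{-\lambda T}\|f\|_\infty/\lambda\quad(T'>T).$$
Proposition 8 and interpolation give $\|u_T\|_{X^s}\le C_\lambda\|f\|_\beta$, uniformly in $T$.

By uniqueness, $u_T(t)=u_{T-t}(0)$. So, as $T\to\infty$, $u_T(t)$ converges in $C^\sigma$, uniformly for $t\in[0,1]$, to a time-independent $u$ with $\|u\|_s\le C_\lambda\|f\|_\beta$. By (8) and Lemma 5, we can pass to the limit and get $\lambda u-\mathcal Lu=f$.

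If $u\in C^s$ and $\lambda u=\mathcal Lu$, then (11) applied to $e^{-\lambda t}u$ gives $\|u\|_\infty\le e^{-\lambda T}\|u\|_\infty$. Hence $u=0$. ∎

**Proof of Corollary 3.** Condition (F1) alone gives $\|\Delta_kF\|_\infty\le C2^{-k\varepsilon}$ for $k\ge1$. So Theorem 1 applies with $(\beta,\varepsilon)$ replaced by $(\varepsilon,\varepsilon/2)$.

Let $u$ solve (2) with $f=0$ and $g\in C_b^\infty$, and let $X$ be any weak solution of the stochastic equation. By (12) and Itô's formula,
$$S_ku(t,X_t)+\int_0^te_k(\tau,X_\tau)\,d\tau$$
is a bounded martingale. Letting $k\to\infty$ gives $\mathbb E[g(X_T)\mid\mathcal F_t]=u(t,X_t)$. Since $T$ and $g$ are arbitrary, the law of $X_0$ determines all finite-dimensional distributions. ∎

## 5. Proof of Theorem 2

Write $Le^{i\xi\cdot x_1}=-\Phi(\xi)e^{i\xi\cdot x_1}$.

### Part 1

Suppose (ND) fails for every constant. The upper bound in (1) holds for $\nu^0=\nu$, so the lower bound fails. The truncated covariance is monotone in $r$, so the failure occurs as $r\to0$. Thus there are $r_k\to0$ and unit vectors $h_k$ with
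$$\eta_k:=r_k^{\alpha-2}\int_{|z|\le r_k}(h_k\cdot z)^2\,\nu(dz)\to0 .$$

Choose $m_k\to\infty$ with $m_k^2\eta_k\le1$, and put $R_k=m_k/r_k$ and $\xi_k=R_kh_k$. Dyadic summation of the upper bound gives $\nu(|z|>r)\le Cr^{-\alpha}$ for $r\le1$. Therefore
$$\operatorname{Re}\Phi(\xi_k)\le Cr_k^{-\alpha}=o(R_k^\alpha),\qquad\operatorname{Re}\Phi(\eta)\le C(1+|\eta|^\alpha).$$
Since $\operatorname{Re}\Phi(\xi+\eta)\le2\operatorname{Re}\Phi(\xi)+2\operatorname{Re}\Phi(\eta)$, we get $\operatorname{Re}\Phi(\xi_k+o(R_k))=o(R_k^\alpha)$.

Put $p(\tau)=e^{\tau A^{\mathsf T}}B\xi_k$. The plane wave
$$W(\tau,x)=\exp\Big(ix\cdot p(\tau)-\int_0^\tau\Phi(p_1(\tau'))\,d\tau'\Big)$$
satisfies $\partial_\tau W=\mathcal LW$. Fix $K>0$, and put $\tau_k=KR_k^{-\alpha}$ and $\tau=T-t$. Then $u=\min(\tau,\tau_k)W$ solves (2) with $g=0$ and $f=1_{\tau<\tau_k}W$.

Uniformly for $\tau\le\tau_k$, we have $p(\tau)=B\xi_k+o(R_k)$. Hence $|W|\to1$ and $|p(\tau)|_a\sim R_k$. For large $k$ it follows that
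$$\|u\|_{X^s}\ge cKR_k^\beta,\qquad\|f\|_{X^\beta}\le CR_k^\beta,$$
with $c,C$ independent of $K$. For large $K$, this contradicts (3) applied to the real and imaginary parts. ∎

### Part 2

**Choice of atoms.** For each integer $k\ge2$, there are $m$ and $a\in(0,\infty)^m$ such that

* (i) $m^{-1}\sum_l(1-\cos a_l\xi)\ge1/4$ for $1/k\le|\xi|\le2k$;
* (ii) $|h\cdot a|>1$ for all $h\in\mathbb Z^m\setminus\{0\}$ with $|h|_1\le2k^3$.

To see this, take the $a_l$ independent and uniform on $[0,H]$, with $H\ge4k$ and $m=\lceil(\log H)^2\rceil$.

For fixed $\xi$, the average in (i) has mean at least $3/4$. By Hoeffding's inequality, it is below $1/2$ with probability at most $e^{-m/32}$. It is $H$-Lipschitz in $\xi$, so a net of mesh $1/(4H)$ shows that (i) fails with probability at most $(8kH+1)e^{-m/32}$.

Each $h$ violates (ii) with probability at most $2/H$, and there are at most $(2m+1)^{2k^3}$ such vectors. Both failure probabilities tend to $0$ as $H\to\infty$.

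Fix such an $a$, and let $\mu_k$ be the uniform probability measure on the points $\pm a_l$. Fix a nonzero $\zeta\in C_c^\infty(-\frac12,\frac12)$, independent of $k$, and put
$$U_k(x)=\sum_{h\in\mathbb Z^m}\big(1-|h|_1/k^3\big)^+\,\zeta(x-h\cdot a).$$
By (ii), the bumps with $|h|_1\le k^3$ have disjoint supports. So $U_k=\zeta$ on $(-\frac12,\frac12)$, and each derivative of $U_k$ is bounded uniformly in $k$. Coefficients at neighbouring lattice points differ by at most $k^{-3}$. Hence $\mu_k*U_k-U_k$ and each of its derivatives are $O(k^{-3})$.

**The Lévy measure.** Let $\nu_k$ be $(kR_k)^\alpha$ times the image of $\mu_k$ under $z\mapsto z/R_k$. Since $0<\alpha<2$, we can choose $R_k\uparrow\infty$ inductively so fast that
$$\sum_{l<k}\nu_l(\mathbb R)\le R_k^\alpha/k,\qquad\sum_{l>k}\int z^2\,d\nu_l\le R_k^{\alpha-2}/k .$$
Let $\Gamma=\bigcup_k\{1/(kR_k)<|z|<k/R_k\}$, and let $L$ be the symmetric pure-jump operator with Lévy measure
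$$\nu=1_{\{|z|\le1\}\setminus\Gamma}\,|z|^{-1-\alpha}\,dz+\sum_k\nu_k .$$

If $R_k/k\le|\xi|\le2kR_k$ for some $k$, then (i) gives $\Phi(\xi)\ge(kR_k)^\alpha/4\ge c|\xi|^\alpha$. For every other $|\xi|\ge2$, the shell $\{1\le|\xi z|\le2\}$ misses $\Gamma$, and it gives the same lower bound.

**Failure of the estimate.** Put $u_k(x)=U_k(R_kx)$, and write $Lu_k(x)=R_k^\alpha V_k(R_kx)$. For every $p\ge0$,
$$\|V_k^{(p)}\|_\infty\le C_p\Big(k^{\alpha-3}+R_k^{-\alpha}\int(1\wedge R_k^2z^2)\,d(\nu-\nu_k)\Big)\le C_p\big(k^{\alpha-2}+k^{-\alpha}+k^{-1}\big)\to0 .$$
Since $\|u_k\|_\beta=O(R_k^\beta)$, it follows that $\|u_k-Lu_k\|_\beta=o(R_k^{\alpha+\beta})$.

On the other hand, $\zeta$ is not a polynomial, so it has a nonzero finite difference of every order inside $(-\frac12,\frac12)$. The finite-difference characterisation of $C^{\alpha+\beta}$ then gives $\|u_k\|_{\alpha+\beta}\ge cR_k^{\alpha+\beta}$. ∎

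## References

[CHM] P.-É. Chaudru de Raynal, I. Honoré, S. Menozzi, *Sharp Schauder estimates for some degenerate Kolmogorov equations*, Ann. Sc. Norm. Super. Pisa 22 (2021).

[CM] P.-É. Chaudru de Raynal, S. Menozzi, *Regularization effects of a noise propagating through a chain of differential equations: an almost sharp result*, arXiv:1710.03620.

[CMP] P.-É. Chaudru de Raynal, S. Menozzi, E. Priola, *Schauder estimates for drifted fractional operators in the supercritical case*, arXiv:1902.02616.

[DM] F. Delarue, S. Menozzi, *Density estimates for a random noise propagating through a chain of differential equations*, J. Funct. Anal. 259 (2010).

[HWZ] Z. Hao, M. Wu, X. Zhang, *Schauder's estimate for nonlocal kinetic equations and its applications*, arXiv:1903.09967.

[KP1] N. V. Krylov, E. Priola, *Elliptic and parabolic second-order PDEs with growing coefficients*, Comm. Partial Differential Equations 35 (2010).

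[KP2] N. V. Krylov, E. Priola, *Poisson stochastic process and basic Schauder and Sobolev estimates in the theory of parabolic equations*, Arch. Ration. Mech. Anal. 225 (2017).

[LP] E. Lanconelli, S. Polidoro, *On a class of hypoelliptic evolution operators*, Rend. Sem. Mat. Univ. Politec. Torino 52 (1994).

[Lu] A. Lunardi, *Schauder estimates for a class of degenerate elliptic and parabolic operators with unbounded coefficients in $\mathbb R^n$*, Ann. Sc. Norm. Super. Pisa 24 (1997).

[LZ] Y. Li, G. Zhao, *On the Schauder estimates for non-local equations with drift: the supercritical case*, arXiv:2608.09051.

[M1] L. Marino, *Schauder estimates for degenerate stable Kolmogorov equations*, arXiv:1910.03653.

[M2] L. Marino, *Schauder estimates for degenerate Lévy Ornstein–Uhlenbeck operators*, arXiv:2010.06704.

[MM] L. Marino, S. Menozzi, *Weak well-posedness for degenerate SDEs driven by Lévy processes*, arXiv:2107.04325.

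[MMP] L. Marino, S. Menozzi, E. Priola, *Poisson process and sharp constants in $L^p$ and Schauder estimates for a class of degenerate Kolmogorov operators*, arXiv:2107.06012.

[SSW] R. Schilling, P. Sztonyk, J. Wang, *Coupling property and gradient estimates of Lévy processes via the symbol*, arXiv:1011.1067.
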